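# Exact tunneling spectra of fluctuating superconductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunneling density of states of electrons in a fluctuating pairing field is commonly computed from a one-loop self-energy. We obtain it to all orders, in closed form, for three static ensembles in the quasiclassical limit. The first is the full Ginzburg–Landau ensemble of a ballistic channel, with both amplitude and phase fluctuations. Its spectrum was previously computed by simulation, and we reduce it to one integral over the ground state of a quartic oscillator. The second is a three-parameter ensemble with short-range and long-range components. The third is an isotropic granular film, whose spectrum is an explicit linear transform of the pairing correlation function. The solutions give the height of the coherence peaks and the conductance inside the gap. They confirm that short-range fluctuations weaken the peaks, but they do not produce the zero-bias cusp found at one loop.

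*Introduction –* Films near the superconductor–insulator transition show a tunneling gap with weaker coherence peaks than the Dynes formula allows [1,2]. Dentelski, Frydman, Shimshoni and Dalla Torre [3] attributed this to a pairing field $\Delta$ with zero mean and finite correlation length $\xi$. By resumming the one-loop self-energy they expressed the density of states (DOS) through the correlation function $C$. They concluded that a short-range part of $C$ lowers the peaks even when a long-range part is present. The omitted diagrams are not small, however, once $|\Delta|\xi\gtrsim v_F$, which is where a gap forms.

For a static field their formula involves $C$ only along a straight line. It is therefore an approximation to the one-dimensional fluctuating gap model of Lee, Rice and Anderson [4]. Sadovskii's solution of that model for a Gaussian field fails at fourth order [5]. Closed forms are known for white noise, for infinite $\xi$, and for a frozen amplitude with a diffusing phase [6–8]. For the Ginzburg–Landau (GL) ensemble, where amplitude and phase both fluctuate, the best treatment known to us is Monien's simulation [9]. More recent work is perturbative [10], or treats Gaussian fields by a Fock-space method that is evaluated numerically [11].

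In this Letter we solve the GL problem at every temperature. The same method solves an ensemble with short-range and long-range components. A separate and more elementary argument gives the exact DOS of a two-dimensional granular film. All proofs are in the Supplemental Materials.

*Superconducting fluctuations –* We take a static pairing field, linearize the dispersion as in Ref. [3], and set $v_F=1$. Quasiparticles then follow straight trajectories. After a constant phase rotation, their amplitudes obey the Andreev equations
$$
\dot u=i\omega u+\Delta(x)\,w,\qquad \dot w=-i\omega w+\bar\Delta(x)\,u. \tag{1}
$$
A dot denotes $d/dx$ and a bar denotes complex conjugation. We write $\rho(\omega)$ for the mean DOS divided by its normal-state value, so that $dI/dV$ is the thermal smearing of $\rho$. We write $\gamma(\omega)$ for the Lyapunov exponent, or inverse localization length.

Our first ensemble has the weight
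$$
\exp\Big[-\int dx\,\big(|\dot\Delta|^2+|\Delta|^4+b|\Delta|^2\big)\Big],\qquad b\in\mathbb R. \tag{2}
$$
The gradient and quartic terms have equal coefficients, and the solution depends on this. It is the ratio that microscopic theory gives for a ballistic channel (Eqs. (28)–(31) of Ref. [6]). The overall coefficient has been absorbed in the units of energy and length. The one remaining parameter is $b\propto T-T_c^{\rm MF}$.

The transfer operator of (2) is the planar oscillator $-\frac14\nabla^2+|\Delta|^4+b|\Delta|^2$ [12]. Let $\phi(|\Delta|)$ be its ground state, with energy $E$ and normalization $\phi(0)=1$.

**Theorem 1.** For the ensemble (2), and all real $b$ and $\omega$,
$$
\boxed{\;\rho(\omega)=\frac{\partial}{\partial b}\,\frac1{J(\omega)},\qquad \gamma(\omega)=-\frac12\,\frac{\partial}{\partial b}\ln J(\omega),\;} \tag{3}
$$
where
$$
J(\omega)=\int_0^\infty dr\;\phi(r)\,\exp\Big[-\tfrac23r^3-(b+4\omega^2)\,r\Big]. \tag{4}
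$$
The derivative also acts on $\phi$. The DOS is smooth, even and strictly positive.

Thus the function that fixes the thermodynamics of the order parameter also fixes the whole electronic spectrum.

*Short range vs. long range –* For $b=-2\Delta_0^2$ with $\Delta_0\gg1$, the field has two length scales. The amplitude relaxes over the short distance $1/(2\Delta_0)$, and the phase over the long distance $\xi\simeq4\Delta_0^2$ [12].

**Corollary.** Let $b=-2\Delta_0^2$ and $\Delta_0\to\infty$. At fixed $|\omega|/\Delta_0<1$,
$$
\ln\rho(\omega)=-\tfrac83(\Delta_0^2-\omega^2)^{3/2}+O(\Delta_0^2). \tag{5}
$$
At fixed $y=\Delta_0^2-\omega^2$,
$$
\frac{\rho(\omega)}{\Delta_0}\to\sqrt\pi\,\frac{A'(y)}{A(y)^2},\qquad A(y)=\int_0^\infty\frac{dr}{\sqrt r}\,e^{4yr-4r^3/3}. \tag{6}
$$

The zero-bias exponent $\frac83\Delta_0^3$ is the Langer–Ambegaokar phase-slip barrier [13]. At the gap edge, Eq. (6) gives $\rho(\Delta_0)\simeq6\sqrt3\,\pi(4/3)^{1/3}\Gamma(1/6)^{-2}\Delta_0$. With units restored,
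$$
\rho(0)\sim e^{-2\Delta_0\xi/3v_F},\qquad \rho(\Delta_0)\simeq0.73\,(\Delta_0\xi/v_F)^{1/3}. \tag{7}
$$

Our second ensemble contains a separate short-range component. We start from complex white noise with $\langle\Delta(x)\bar\Delta(x')\rangle=\sigma^2\delta(x-x')$, and write $b=1/\sigma^2$. We then reweight it by
$$
\exp\Big(\nu\int R\,dx\Big),\qquad R=\sqrt{4\kappa^2+|t|^2},\qquad \dot t=-R\,(2\Delta+t), \tag{8}
$$
with $\kappa>0$ and $\nu\ge0$. Stochastic equations are read in the Stratonovich sense.

By Eq. (S2) below, this weight is the $\nu$-th power of the growth factor of $|w|^2-|u|^2$ at $\omega=i\kappa$. Up to boundary factors it is $\det(H^2+\kappa^2)^\nu$, where $H$ is the Hamiltonian of Eq. (1). It is therefore the static BCS weight of $\nu$ fermion species, with one pair of Matsubara frequencies $\pm\kappa$ retained.

Expanding the weight to second order in $\Delta$ gives, for $\nu\sigma^2<\kappa$,
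$$
C(q)\simeq\sigma^2+\frac{4\kappa\nu\sigma^4}{q^2+q_0^2},\qquad q_0^2=4\kappa(\kappa-\nu\sigma^2).
$$
This is a short-range part plus a long-range part, with three parameters, as in the fits of Ref. [3]. We do not use this expansion below.

Let $f(R)$ be the positive solution of
$$
\sigma^2\big[(R^2-4\kappa^2)f'\big]'-(R^2-4\kappa^2)f'+\nu Rf=\Lambda f \tag{9}
$$
that is regular at $R=2\kappa$, has $f(2\kappa)=1$, and grows like $R^\nu$. These conditions fix $\Lambda$. In infinite volume, the ensemble is the stationary process
$$
\Delta=\sigma\zeta(x)-\sigma^2\,t\,f'(R)/f(R), \tag{10}
$$
where $\zeta$ is unit complex white noise and $t$ obeys Eq. (8).

**Theorem 2.** For the ensemble (10), Eq. (3) holds at fixed $\kappa$ and $\nu$, with
$$
J(\omega)=\int_0^\infty dr\;f\Big(2\kappa+\frac{\kappa r^2}{\kappa^2+\omega^2+\kappa r}\Big)\Big(1+\frac{\kappa r}{\kappa^2+\omega^2}\Big)^{\nu}e^{-br}. \tag{11}
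$$
The DOS is smooth, even and strictly positive. For integer $\nu$ it is a rational function of $\omega^2$. For $\nu=1$,
$$
\rho(\omega)=1+\frac{\sigma^4\mu^2}{\mu^2+\kappa^2}\,\frac{\omega^2-\mu^2}{(\omega^2+\mu^2)^2},\qquad \mu=\frac{\sigma^2+\sqrt{\sigma^4+4\kappa^2}}2. \tag{12}
$$

Equation (12) displays a deep gap with almost no peaks. As $\kappa\to0$ the zero-bias DOS tends to zero, while the maximum of $\rho$ stays below $9/8$.

Our third ensemble is an isotropic film. The plane is divided into bounded convex grains by any stationary, isotropic random partition that a line crosses finitely often per unit length on average. In each grain $\Delta=\Delta_0e^{i\theta}$. The phases are uniform, and independent of each other and of the partition. Let $C(\ell)$ be the pairing correlation at distance $\ell$.

**Theorem 3.** With $p^2=\omega^2-\Delta_0^2$, the DOS of this film is
$$
\rho(\omega)=\int_0^\infty d\ell\;\frac{C''(\ell)}{\Delta_0^2}\;\frac{\omega^2\ell-\Delta_0^2\sin(2p\ell)/2p}{p^2+\Delta_0^2\sin^2p\ell}. \tag{13}
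$$

This is an exact counterpart of the relation between $C$ and $\rho$ in Ref. [3], and it is linear in $C$. For very small grains the last fraction tends to $\ell$. If such grains carry a fraction $\alpha$ of $C(0)$, then $\rho\to\alpha+(1-\alpha)\rho_{\rm LR}$, where $\rho_{\rm LR}$ is the spectrum of the remaining grains. The short-range part thus reduces the excess height of the peaks by the factor $1-\alpha$, however long the range of the other part.

*Comparison with earlier results –* Three limits provide independent checks.

First, for large $b$ we have $\phi\simeq1-Er^2$ and $E\simeq\sqrt b$. Equation (4) gives $1/J\simeq b+4\omega^2+2E/(b+4\omega^2)$, and hence
$$
\rho\simeq1+\frac{4\omega^2-b}{\sqrt b\,(4\omega^2+b)^2}.
$$
This is the second-order result, Eq. (23) of Tchernyshyov [5], with $\langle|\Delta|^2\rangle=1/(2\sqrt b)$ and $\xi=1/\sqrt b$.

Second, Eq. (6) is Halperin's band-edge function [14] for a white-noise potential of strength $1/(4\Delta_0^2)$. In the harmonic approximation, the phase gradient $\dot\theta/2$ supplies $1/(8\Delta_0^2)$ and the amplitude supplies the other half. The cube-root law in (7) was known for phase fluctuations alone [8]. The short-range amplitude mode doubles the noise, and so lowers the peak by a factor $2^{-1/3}$ even as $\xi\to\infty$. The subgap exponent (5) also differs in form from that of Ref. [8].

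Third, for $\nu=0$ we have $f=1$ and $J=1/b$, so $\rho\equiv1$. This is the known result for complex white noise [6].

The last limit exposes an artifact of the approximation in Ref. [3]. There $\rho\propto|\omega|^{1/2}$ at small bias, even for purely short-range fluctuations, and this cusp was compared with the pseudogap of cuprates. In the quasiclassical model, white noise opens no gap at all, and Theorems 1 and 2 give a smooth, nonzero zero-bias DOS.

Nor can a formula involving $C$ alone hold for all ensembles, as Refs. [8,9] stressed. For $C=\Delta_0^2e^{-\ell/\xi}$ and large $\xi$, Eq. (13) gives $\rho(0)\simeq1/(\Delta_0\xi)$. The GL field has asymptotically the same $C$, but an exponentially small $\rho(0)$.

*Discussion –* Theorems 1 and 2 rest on one observation. The Darboux transformation of Eq. (1) yields the stationary joint density of the field and the quasiparticle amplitude, as a product of two ground states and an elementary kernel.

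Several earlier ideas enter this construction. Kernels of this kind are Baxter operators, whose relation to Bäcklund transformations and to diffusions is developed in Ref. [15]. Commuting integral operators for the one-dimensional quartic oscillator appear in Ref. [16]. Fyodorov [17] recently found an explicit Riccati density at complex energy for white-noise Schrödinger operators. A DOS that is a parameter derivative is known for the Ablowitz–Ladik lattice [18]. Thermal states of the nonlinear Schrödinger equation, whose Gibbs weight is (2), have been described by Bethe-ansatz integral equations [19]. Theorem 3 uses the classical random-phase argument [20]. To our knowledge, formulas (4), (11) and (13) for the DOS are new.

The scope of the results is as follows. Theorem 3 is two-dimensional. Theorems 1 and 2 solve the trajectory problem, and apply directly to a ballistic channel or a bundle of channels sharing one order parameter. They apply to an isotropic film only if its field has the stated statistics along lines, which we do not establish. We have not solved the strictly Gaussian field of finite range or the critical field of Ref. [3], and we have made no fit to data.

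## SUPPLEMENTAL MATERIALS

### Derivation of the DOS from a stationary density

We use two standard results.

- **Thouless relation** [21]. For a stationary ergodic field and $\eta>0$, $\partial_\eta\gamma(\epsilon+i\eta)$ is the convolution of $\rho$ with the normalized Lorentzian of width $\eta$, evaluated at $\epsilon$.
- **Echeverría's theorem** [22]. For a non-explosive diffusion with smooth coefficients, a probability density that solves the stationary Fokker–Planck equation is a stationary law.

Let $\omega=\epsilon+i\eta$. For a solution of Eq. (1), define
$$
N=|w|^2-|u|^2,\qquad r=\frac{2\eta(|u|^2+|w|^2)}N,\qquad s=-\frac{4\eta\,u\bar w}N. \tag{S1}
$$
Then $r^2=4\eta^2+|s|^2$, and differentiation gives
$$
\dot N=rN,\qquad \dot s=2i\epsilon s-r(2\Delta+s),\qquad \dot r=-2\,{\rm Re}(\bar s\Delta)-|s|^2. \tag{S2}
$$
Take $\eta>0$ and $N>0$ initially. Then $N$ increases, so $s$ never explodes. We integrate over $s$ with the measure $d^2s/r$, which equals $2\pi\,dr$ on $r>2\eta$ for radial integrands. In this measure the flow of $s$ has divergence $-2r$.

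If $\Delta$ and $s$ are jointly stationary, then $\ln N$ grows at the positive rate $\langle r\rangle$. The transfer matrix has determinant one, so a growing solution grows at the rate $\gamma$. Since $|u|^2+|w|^2=Nr/2\eta$ with $r$ stationary,
$$
\gamma=\tfrac12\langle r\rangle. \tag{S3}
$$

**Lemma.** Let $\Delta$ be generated by an ergodic diffusion $z(x)$ with stationary law proportional to $\phi_b^2\,dm$, where $m$ is independent of $b$. Suppose that a function $\tilde z(z,s)$, independent of $b$, and a kernel $K_b(z,s)>0$ satisfy the following conditions for every $b$.

1. The function $P=\phi_b(z)\phi_b(\tilde z)K_b$ is integrable against $dm\,d^2s/r$, and solves the stationary Fokker–Planck equation of $(z,s)$.
2. Under $P$, the variables $\tilde z$ and $z$ have the same law.
3. $-\partial_b\ln K_b=r+j(z)-j(\tilde z)$, where $j$ is integrable under $P$ and independent of $b$.

Then there is a constant $Z(b)$ such that
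$$
\int\frac{d^2s}r\,\phi_b(\tilde z)K_b=Z\,\phi_b(z), \tag{S4}
$$
and, for all $g\ge0$,
$$
\iint dm\,\frac{d^2s}r\,g(z)g(\tilde z)K_b\le Z\int g^2\,dm. \tag{S5}
$$
Moreover $\ln Z$ is convex in $b$, and $\gamma=-\frac12\partial_b\ln Z$ wherever the derivative exists.

*Proof.* By Echeverría's theorem $P$ is stationary. Its $z$-marginal is therefore proportional to $\phi_b^2$, which is (S4).

Write $g=\psi\phi_b$. The bound $2\psi(z)\psi(\tilde z)\le\psi(z)^2+\psi(\tilde z)^2$ and condition 2 give (S5).

Now put $g=\phi_{b_0}$ in (S5). Jensen's inequality and conditions 2 and 3 give
$$
\ln\frac{Z(b)}{Z(b_0)}\ge\ln\Big\langle\frac{K_b}{K_{b_0}}\Big\rangle_{b_0}\ge-(b-b_0)\langle r\rangle_{b_0}.
$$
So $\ln Z$ has a supporting line of slope $-\langle r\rangle$ at every point. Equation (S3) completes the proof. ∎

In both applications, Eq. (S4) at $z=0$ takes the form
$$
Z=2\pi\int_{2\eta}^\infty G(r,\eta^2,b)\,dr,\qquad J=\frac{1}{G_0}\int_0^\infty G(r,0,b)\,dr, \tag{S6}
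$$
where $G$ is smooth and $G_0=G(0,0,b)$ is independent of $b$. At $\eta=0$ only the lower limit contributes to $\partial_\eta Z$, so $\partial_\eta\ln Z=-2/J$. The Thouless relation then gives
$$
\rho=-\tfrac12\,\partial_b\partial_\eta\ln Z\,\big|_{\eta=0}=\partial_b(1/J).
$$
This proves Eq. (3), and shows that $\rho=2\gamma/J$. Fatou's lemma, applied to $\langle r\rangle$ with the explicit densities below, shows that $\gamma>0$ at $\eta=0$. Hence $\rho>0$.

It remains to justify differentiating (S6) under the integral sign. Each ground state belongs to a simple isolated eigenvalue, so it is analytic in $b$ in the energy norm [23]. A radial function of finite energy is bounded away from the origin. Near the origin the ground state is a convergent power series in $|z|^2$. The radial equation then bounds its derivatives by polynomials. These bounds are locally uniform in complex $b$, so Cauchy's estimates extend them to derivatives in $b$. In Eqs. (S10) and (S17) below, $G$ and its derivatives therefore decay at least exponentially in $r$. Thus $Z$ is smooth up to $\eta=0$, and the limit $\eta\to0$ is locally uniform in $\epsilon$.

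### Ginzburg–Landau fluctuations

We prove Theorem 1. Here $z=\Delta$ and $dm=d^2\Delta$. Put $U=|\Delta|^4+b|\Delta|^2$ and $\partial=\partial/\partial\Delta$. In infinite volume, the ensemble (2) is the diffusion with generator $\phi^{-1}(\partial\bar\partial-U+E)\phi$ [9,12].

Let $B$ be the vector field $\dot s$ of Eq. (S2), at fixed $\Delta$. A density $P=\phi(\Delta)F$ solves the stationary equation if
$$
(\partial\bar\partial-U+E-B+2r)F=0. \tag{S7}
$$
Define
$$
\tilde\Delta=\Delta+s,\qquad c=\Delta+s/2,\qquad S+iY=s\bar c,\qquad v=\dot s=2i\epsilon s-2rc,
$$
with $S$ and $Y$ real. We claim that $F=\phi(\tilde\Delta)e^W$ is a solution, where
$$
W=-2r|c|^2-4\epsilon Y-\tfrac16r^3-(b+4\epsilon^2-2\eta^2)\,r. \tag{S8}
$$

Differentiation gives $\bar\partial W=v$ and $\partial\bar\partial W=-2r$. With $\phi$ evaluated at $\tilde\Delta$,
$$
\begin{aligned}
e^{-W}\partial\bar\partial F&=\partial\bar\partial\phi+v\,\partial\phi+\bar v\,\bar\partial\phi+(|v|^2-2r)\phi,\\
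e^{-W}BF&=v\,\partial\phi+\bar v\,\bar\partial\phi+\phi\,BW.
\end{aligned}
$$
Since $\partial\bar\partial\phi=(U(\tilde\Delta)-E)\phi$, Eq. (S7) reduces to
$$
BW=|v|^2+U(\tilde\Delta)-U(\Delta).
$$
To check this, use $Bs=v$ and $Bc=v/2$ to find
$$
Br=-2S,\qquad B|c|^2=-2\epsilon Y-2r|c|^2,\qquad BY=2\epsilon S-\epsilon|s|^2-rY.
$$
Substitution in (S8) gives
$$
BW=\big(4r^2|c|^2+8\epsilon rY+4\epsilon^2|s|^2\big)+S\big(4|c|^2+|s|^2+2b\big).
$$
The first term is $|v|^2$ and the second is $U(\tilde\Delta)-U(\Delta)$. This proves the claim.

We now apply the Lemma with $K_b=e^W$. Completing the square in $c$ gives
$$
W\le-\tfrac16r^3-(b+2\epsilon^2-2\eta^2)\,r. \tag{S9}
$$
With the Cauchy–Schwarz inequality in $\Delta$, this shows that $P$ is integrable. The map $(c,s)\to(\bar c,-\bar s)$ preserves $P$ and the measure, and sends $\Delta$ to the conjugate of $\tilde\Delta$. This gives condition 2. Condition 3 holds with $j=0$.

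Both sides of (S4) are continuous, so we may set $\Delta=0$. There $c=s/2$ and $Y=0$, and we obtain
$$
Z=2\pi\int_{2\eta}^\infty dr\;\phi\big(\sqrt{r^2-4\eta^2}\big)\exp\Big[-\tfrac23r^3-(b+4\epsilon^2-4\eta^2)\,r\Big]. \tag{S10}
$$
This has the form (S6), with $J$ given by Eq. (4). ∎

### Short-range plus long-range fluctuations

We prove Theorem 2. Here $z=t$ and $dm=d^2t/R$. Define
$$
X=2R\,\partial_t-2r\,\partial_s,\qquad D=\tfrac12(X\bar X+\bar XX).
$$
Let $B$ now be the vector field $\dot t=Rt$, $\dot s=(2i\epsilon-r)s$. On functions of $t$ alone it reduces to $V=\frac12(tX+\bar t\bar X)$. We have
$$
XR=\bar t,\qquad Xr=-\bar s,\qquad DR=2R,\qquad Dr=2r.
$$
In the measure $dm\,d^2s/r$, the field $X$ has zero divergence and $B$ has divergence $2R-2r$.

**The ground state.** Equation (9) reads $(\sigma^2D-V+\nu R)f=\Lambda f$. The substitution $f=e^{bR/2}\phi$ turns it into the eigenvalue equation of
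$$
-\sigma^2D+\tfrac14b|t|^2-(\nu+1)R\qquad\text{on }L^2(dm).
$$
This operator is elliptic and its potential is confining, so it has a unique positive ground state $\phi$, which is radial. Solutions of Eq. (9) behave at infinity as $R^\nu$ or $R^{-\nu-2}e^{bR}$. Normalizability selects $R^\nu$.

Under Eq. (10), $t$ has the generator $f^{-1}(\sigma^2D-V+\nu R-\Lambda)f$. It is a reversible diffusion with stationary law proportional to $\phi^2dm$.

**Reflection.** By Eq. (8), $\Delta=-\dot t/2R-t/2$. The replacement $\Delta(x)\to\bar\Delta(-x)$ preserves the spectrum, as the map $(u,w)\to(w(-x),-u(-x))$ shows. The law of $t$ is invariant under reversal and under conjugation. We may therefore use $\Delta=+\dot t/2R-t/2$ instead, with the same process $t$. Then
$$
\dot t=R(2\Delta+t),\qquad \Delta=-\sigma\zeta+\sigma^2\bar X\ln h,\qquad h=fe^{-bR}. \tag{S11}
$$
The pair $(t,s)$ moves along the vector field $\Delta X+\bar\Delta\bar X+B$.

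Equation (9) gives $(\sigma^2D+V+(\nu+2)R-\Lambda)h=0$. The generator of $(t,s)$ is therefore $h^{-1}(\sigma^2D+B+(\nu+2)R-\Lambda)h$. A density $P=hF$ solves the stationary equation if
$$
(\sigma^2D-B+2r+\nu R-\Lambda)F=0. \tag{S12}
$$

**Darboux transformation.** By Eqs. (S2) and (S11), the pair $(-R,t)$ is the pair (S1) of a solution $(u,w)$ at energy $-i\kappa$, with $N>0$. Set
$$
M=\begin{pmatrix}a+r&s\\-\bar s&a-r\end{pmatrix},\qquad a=2i\epsilon-2\kappa,\qquad
L(\Delta)=\begin{pmatrix}\kappa&\Delta\\\bar\Delta&-\kappa\end{pmatrix}.
$$
The four entries of the identity $\dot M=L(\Delta+s)M-ML(\Delta)$ are the equations (S2) for $r$, $s$ and $\bar s$. Hence $M(u,w)^T$ solves Eq. (1) at energy $-i\kappa$ in the field $\Delta+s$.

Denote its variables by $\tilde N$, $-\tilde R$ and $\tilde t$. Expanding the squares gives $\tilde N=4\chi N$, where
$$
\chi=\kappa^2+\epsilon^2+\eta^2+\tfrac12\big[rR+{\rm Re}(s\bar t)\big]>0.
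$$
Thus $\tilde t$ is a smooth function of $(t,s)$. For every input $\Delta$, Eq. (S2) gives $\dot{\tilde t}=\tilde R(2\Delta+2s+\tilde t)$ and $\dot\chi=(R-\tilde R)\chi$. In terms of vector fields,
$$
\begin{gathered}
X[g(\tilde t)]=(Xg)(\tilde t),\qquad B[g(\tilde t)]=\big((V+sX+\bar s\bar X)g\big)(\tilde t),\\
X\chi=0,\qquad B\chi=(R-\tilde R)\chi.
\end{gathered}\tag{S13}
$$

**The stationary density.** Take $F=f(\tilde R)\,Q$ with $Q=\chi^\nu e^{-br}$. Then $X\ln Q=b\bar s$ and $D\ln Q=-2br$. With $f$ evaluated at $\tilde R$, Eq. (S13) gives
$$
\begin{aligned}
\sigma^2DF/Q&=\sigma^2Df+(sX+\bar s\bar X)f+(b|s|^2-2r)f,\\
BF/Q&=Vf+(sX+\bar s\bar X)f+\big(b|s|^2+\nu(R-\tilde R)\big)f.
\end{aligned}
$$
The left side of (S12) is therefore $Q\,(\sigma^2Df-Vf+\nu\tilde Rf-\Lambda f)$, which vanishes. We have found
$$
P=f(R)\,f(\tilde R)\,\chi^\nu e^{-b(r+R)}. \tag{S14}
$$
This has the form required by the Lemma, with $K_b=\chi^\nu e^{-b(r+R/2-\tilde R/2)}$ and $j=R/2$.

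**Symmetry and integrability.** Regard $\mathbf s=(r,-s)$ and $\mathbf t=(R,t)$ as momenta of masses $2\eta$ and $2\kappa$ in $2+1$ dimensions, with total momentum $\mathbf p$. The measure $d^2s\,d^2t/(rR)$ is Lorentz invariant. Also $\chi=\epsilon^2+\mathbf p^2/4$, so the factor $\chi^\nu e^{-b(r+R)}$ depends only on $\mathbf p$.

At fixed $\mathbf p$, write $\mathbf t=\lambda\mathbf p+\mathbf k$ with $\mathbf k\cdot\mathbf p=0$. Then $\lambda$ is fixed, and $\mathbf k$ runs uniformly over a circle. Let $\mathbf k^\perp$ be $\mathbf k$ turned by a right angle on that circle, and let the subscript $0$ denote time components. Direct differentiation gives
$$
2B\chi=r|t|^2-R|s|^2+(R-r)\,{\rm Re}(s\bar t)-2\epsilon\,{\rm Im}(s\bar t). \tag{S15}
$$
The first three terms sum to $R\,(\mathbf s\cdot\mathbf p)-r\,(\mathbf t\cdot\mathbf p)=\mathbf p^2k_0$. The quantity ${\rm Im}(s\bar t)$ is, up to sign, the time component of $\mathbf s\times\mathbf t=\mathbf p\times\mathbf k$. For a suitable orientation it equals $|\mathbf p|k_0^\perp$. Since $\tilde R=R-B\chi/\chi$,
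$$
R=\lambda p_0+k_0,\qquad
\tilde R=\lambda p_0+\frac{(\epsilon^2-\mathbf p^2/4)\,k_0+\epsilon|\mathbf p|\,k_0^\perp}{\epsilon^2+\mathbf p^2/4}. \tag{S16}
$$
The squares of the two coefficients sum to one. So $\tilde R$ is the value taken by $R$ after $\mathbf k$ is rotated through an angle that depends only on $\mathbf p$.

It follows that $\tilde R\le p_0=r+R$, so (S14) is integrable. It also follows that a reflection of the circle exchanges $R$ and $\tilde R$, so they have the same law under $P$. Invariance under a common phase rotation of $t$ and $s$ then gives condition 2.

**Evaluation.** At $t=0$ we have $\chi=\kappa^2+\epsilon^2+\eta^2+\kappa r$, and (S15) gives $\tilde R=2\kappa+\kappa|s|^2/\chi$. Equation (S4) becomes
$$
Z=2\pi\int_{2\eta}^\infty dr\;f\Big(2\kappa+\frac{\kappa(r^2-4\eta^2)}\chi\Big)\chi^\nu e^{-br}. \tag{S17}
$$
This has the form (S6), with $G_0=(\kappa^2+\epsilon^2)^\nu$, and yields Eq. (11).

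For integer $\nu$, the operator in Eq. (9) preserves the space of polynomials of degree at most $\nu$. That space contains the constant function, which overlaps the ground state, so it contains $f$. The integrand of Eq. (11) is then $e^{-br}$ times a polynomial in $r$ with coefficients rational in $\omega^2$.

For $\nu=1$ one finds $\Lambda=2\mu$ and $f\propto R+2\kappa^2/\mu$, where $\mu^2-\sigma^2\mu=\kappa^2$. Integration gives
$$
\frac1J=b\,\frac{\omega^2+\kappa^2}{\omega^2+\mu^2}=b-\frac\mu{\omega^2+\mu^2}.
$$
With $\partial_b\mu=-\sigma^4\mu^2/(\mu^2+\kappa^2)$, this gives Eq. (12). ∎

### Large correlation length

We prove the Corollary. The convexity of $\ln Z$ in $b$ and the inequality (S5) both survive the limit $\eta\to0$, where $Z=2\pi J$.

**Inside the gap.** Let $k^2=\Delta_0^2-\omega^2$. Equations (S4) and (S9), with the Cauchy–Schwarz inequality, give
$$
J\le\int_0^\infty e^{2k^2r-r^3/6}\,dr.
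$$
The exponent has its maximum $\frac83k^3$ at $r=2k$.

For a lower bound, let $g$ in (S5) be the indicator of the two unit discs centered at $i\omega\pm k$. At $\Delta=i\omega-k$ and $\tilde\Delta=i\omega+k$, Eq. (S8) gives $W=\frac83k^3$. On the discs, $W$ varies by $O(\Delta_0^2)$.

Hence $\ln J=\frac83k^3+O(\Delta_0^2)$. By convexity in $b$, the leading term may be differentiated, and $\gamma/k\to1$. Equation (5) follows from $\rho=2\gamma/J$.

**At the gap edge.** Put $\beta=2\Delta_0^2$. A Gaussian trial state centered on the circle $|\Delta|=\Delta_0$ shows that $0<E+\Delta_0^4=O(\Delta_0)$. The radial equation is
$$
\phi''+\phi'/r=(\beta^2-g_1)\phi,\qquad g_1(r)=4\beta r^2-4r^4+4(E+\Delta_0^4).
$$
Write $\phi=I_0(\beta r)\,\psi(r)$, where $I_0$ is the modified Bessel function. Then $\psi(0)=1$ and
$$
\psi'(r)=-\int_0^r dr'\;\frac{r'I_0(\beta r')^2}{r\,I_0(\beta r)^2}\;g_1(r')\,\psi(r'). \tag{S18}
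$$
For $r^2\le\beta$ we have $g_1>0$, so $\psi\le1$. For $r^2\ge\beta$ we have $U>E$, so the decaying solution $\phi$ decreases. Hence $0<\psi\le1$ everywhere.

The Bessel kernel in (S18) has total mass $\frac r2\big[1-I_1(\beta r)^2/I_0(\beta r)^2\big]$. This mass is $O(1/\beta)$ uniformly in $r$. At fixed $r>0$ it is asymptotic to $1/2\beta$ and concentrates at $r'=r$. Also $g_1/\beta\to4r^2$ locally uniformly.

The functions $\psi$ are therefore equicontinuous on bounded intervals, and every limit satisfies $\psi'=-2r^2\psi$. So $\psi\to e^{-2r^3/3}$.

Equation (4) now reads
$$
J=\int_0^\infty dr\;\psi(r)\,I_0(\beta r)e^{-\beta r}\,e^{4yr-2r^3/3}.
$$
The function $\sqrt{2\pi x}\,I_0(x)e^{-x}$ is bounded and tends to one. Dominated convergence gives $2\sqrt\pi\,\Delta_0J\to A(y)$.

At fixed $\omega$ we have $b=-2(\omega^2+y)$, so $\ln J$ is convex in $y$. Its derivative therefore converges to $A'/A$. Equation (6) follows from $\rho=\partial_y\ln J/(2J)$. ∎

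### Granular films

We prove Theorem 3. Let $n(d\ell)$ be the mean number of chords of length $\ell$ per unit length of a trajectory. Two points are correlated only if they lie on the same chord, so
$$
C(\ell)=\Delta_0^2\int(\ell'-\ell)_+\,n(d\ell').
$$
Thus $n=C''/\Delta_0^2$, as a measure on $\ell>0$.

Take $\eta>0$ and start from $(u,w)=(0,1)$, so that $|u/w|<1$ always. Across a chord with phase $\theta$, the amplitude $w$ is multiplied by
$$
a_\ell+\Delta_0\frac{\sin p\ell}p\,e^{-i\theta}\,\frac uw,\qquad a_\ell=\cos p\ell-i\omega\,\frac{\sin p\ell}p.
$$
Because $N$ stays positive, this factor has no zero for $|u/w|<1$.

A convex grain is crossed only once, so $\theta$ is independent of the incoming ratio $u/w$. By the mean-value property of harmonic functions, the $\theta$-average of the logarithm of the modulus is $\ln|a_\ell|$. Summing over chords gives
$$
\gamma=\int n(d\ell)\,\ln|a_\ell|.
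$$
Here $\gamma$ and $\rho$ are ensemble averages, so ergodicity is not needed.

In the closed upper half-plane, $|a_\ell|\ge1$ because $N$ does not decrease, and $a_\ell e^{i\omega\ell}\to1$ at infinity. The function $\partial_\eta\ln|a_\ell|$ is therefore bounded and harmonic. It is the Poisson integral of its boundary value
$$
-\partial_\omega\arg a_\ell=\frac{\omega^2\ell-\Delta_0^2\sin(2p\ell)/2p}{p^2+\Delta_0^2\sin^2p\ell}.
$$
This expression is nonnegative for both real and imaginary $p$. Tonelli's theorem then allows the integration over $\ell$, and the Thouless relation gives Eq. (13). ∎
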